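\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\def\A{{\mathsf A}}
\def\B{{\mathsf B}}
\def\D{{\mathsf D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\C{{\mathcal C}}
\def\Z{{\mathbb Z}}
\def\trel{t_{\mathrm{rel}}}
\def\tmix{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ap}{ap}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Random Walks on Generalized Associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Weyl group~$W$ of rank~$n$, we consider the random walk on the graph of its generalized associahedron. We prove that every polynomial upper bound for the relaxation time in type~$A$ also bounds the mixing time for~$W$, up to logarithmic factors. Together with the recent type~$A$ bound of Alev, Frishberg, Sarantis and Tetali, this gives mixing time $n^2(\log n)^{O(1)}$ in all types. The bounds of Chang, Defant and Frishberg were $O(n^3\log^3n)$ in type~$B$ and $O(n^{13}\log^2n)$ in type~$D$. The main tool is an inequality for triangulations of a polygon in which the triangle on a fixed side has two long edges.

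We also prove a converse: the relaxation and mixing times in types $A$, $B$ and~$D$ all have the same growth exponent.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $W$ be a Weyl group of rank~$n$. S.~Fomin and A.~Zelevinsky attached to~$W$ a finite set of \emph{clusters}, each of which can be changed by a \emph{flip} in exactly $n$ ways~\cite{FZ}. Clusters and flips are the vertices and edges of a simple polytope, the \emph{generalized associahedron} of~$W$~\cite{CFZ}. The \emph{flip walk} stays where it is with probability~$1/2$ and otherwise performs a uniformly chosen flip. We write $\tmix(W)$ for its total variation mixing time and $\trel(W)$ for its relaxation time, the inverse of its spectral gap.

In type~$A$, this is the flip walk on the triangulations of a convex polygon, whose analysis was proposed by D.~Aldous~\cite{Aldous}. M.~Molloy, B.~Reed and W.~Steiger proved that $\tmix(A_n)$ is polynomial in~$n$ and at least of order~$n^{3/2}$~\cite{MRS}. The upper bound was lowered to $O(n^5\log n)$ by L.~McShine and P.~Tetali~\cite{MT}, and to $O(n^3\log^3n)$ by D.~Eppstein and D.~Frishberg~\cite{EF}. Recently, V.~L.~Alev, D.~Frishberg, M.~Sarantis and P.~Tetali gave the bound
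\begin{equation}\tag{$*$}\label{eq:AFST}
  \trel(A_n)\le n^2(\log n)^{O(1)},
\end{equation}
and the same bound for the mixing time~\cite{AFST}.

The other classical types were taken up by W.~Chang, C.~Defant and D.~Frishberg~\cite{CDF}. By adapting the multicommodity flows of~\cite{EF}, they obtained
\[
 \tmix(B_n)=O(n^3\log^3n)\qquad\text{and}\qquad\tmix(D_n)=O(n^{13}\log^2n).
\]
Their bounds leave open whether the order of the mixing time depends on the type.

In this article, we show that its exponent does not. We prove that if $\trel(A_n)=O(n^\alpha)$, then $\tmix(W)=O(n^\alpha\log^5n)$ for all Weyl groups~$W$ of rank~$n$ (Theorem~\ref{thm:main}). Conversely, a polynomial bound in type~$B$ or in type~$D$ gives the same exponent in type~$A$ (Theorem~\ref{thm:exponent}). With~\eqref{eq:AFST} as input, we get $\tmix(W)\le n^2(\log n)^{O(1)}$ (Corollary~\ref{cor:quadratic}). This corollary is the only place where~\eqref{eq:AFST} is used. We do not determine the value of the common exponent.

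\smallskip
The difficulty is already visible in type~$B$. A cluster is then a centrally symmetric triangulation of a polygon, and the clusters with a given diameter form an associahedron of type~$A$. To turn the diameter through a large angle with one flip, the walk must first reach a triangulation in which the triangle on the diameter has no short edge. These triangulations make up a fraction of order~$n^{-1/2}$ of the associahedron. A direct use of the type~$A$ spectral gap therefore loses a factor~$n^{1/2}$.

We avoid this loss by spreading out the measure on these rare triangulations in stages. At each stage we retriangulate a subpolygon around the triangle in question, and we double the permitted size~$L$ of this subpolygon. A stage uses the spectral gap for polygons of size~$O(L)$ only. Meanwhile the squared norm of the density falls like~$L^{-1/2}$, up to a logarithm. When $L$ reaches order~$n$, the factor~$n^{1/2}$ has been recovered.

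Several ingredients come from earlier work. The decomposition of Poincar\'e and logarithmic Sobolev inequalities along a partition is standard, see~\cite{LY,JSTV}. The partitions of the associahedron by the central triangle and by the triangle on a fixed side are used in~\cite{MRS,EF,AFST}, and decompositions in types~$B$ and~$D$ are used in~\cite{CDF}. Summing Poincar\'e inequalities over dyadic scales is a familiar device in homogenization~\cite{AKM}. Our contribution is the family of partitions in~\S\ref{se:apex}, the estimate for them, and the comparisons that follow.

\smallskip
We proceed in four steps. In~\S\ref{se:graphs}, we fix notation and describe the faces that we need in each type. In~\S\ref{se:apex}, we prove the inequality for the triangle on a fixed side (Theorem~\ref{thm:apex}). The main results are stated and proved in~\S\ref{se:compare}, and~\S\ref{se:remarks} discusses their scope.

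\section{Flip graphs and their faces}\label{se:graphs}

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant~$C$, and $X\asymp Y$ if also $Y\lesssim X$.

\subsection{Poincar\'e and logarithmic Sobolev constants}

Let $G$ be a finite connected graph and $\mu$ the uniform probability measure on its vertices. Inner products and unmarked norms are those of~$L^2(\mu)$. For a real function~$f$ on~$G$, set
\[
 |\nabla f|^2(x):=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr)^2
 \qquad\text{and}\qquad
 \E(f):=\mu\bigl(|\nabla f|^2\bigr).
\]
Let $P(G)$ and $\Lambda(G)$ be the least nonnegative constants such that, for all~$f$,
\[
 \Var f\le P(G)\,\E(f)\qquad\text{and}\qquad \Ent f^2\le\Lambda(G)\,\E(f).
\]
Here $\Ent g=\mu(g\log g)-\mu(g)\log\mu(g)$. We use three standard facts.

First, the constants $P$ and~$\Lambda$ of a Cartesian product of graphs are the maxima of those of the factors~\cite[Lemma~3.2]{DSC}. Second, the lazy random walk on an $r$-regular graph~$G$ satisfies
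\begin{equation}\label{eq:times}
 \trel=4rP(G),\qquad
 (\trel-1)\log2\le\tmix\lesssim r\,\Lambda(G)\log(2+\log|G|),
\end{equation}
see \cite[Theorem~12.5]{LP} and~\cite[\S3]{DSC}. Third, if $\nu$ is a probability measure on a finite set with smallest mass~$\nu_*>0$, then
\begin{equation}\label{eq:entvar}
 \Ent_\nu g^2\le\bigl(2+\log(1/\nu_*)\bigr)\Var_\nu g
\end{equation}
for all~$g$, by~\cite[Theorem~A.1]{DSC}.

\begin{lem}\label{lem:partition}
Let $\F$ be a partition of~$G$ into connected induced subgraphs, and let $E_\F$ be the conditional expectation with respect to~$\F$. Then
\begin{enumerate}
\item[(i)] $\|f-E_\F f\|^2\le\sum_{F\in\F}P(F)\,\mu\bigl(1_F|\nabla f|^2\bigr)$ for all~$f$;
\item[(ii)] $\Lambda(G)\le\max_F\Lambda(F)+\bigl(2+\max_F\log(1/\mu(F))\bigr)P(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(i), apply the Poincar\'e inequality on each part. For~(ii), put $g=(E_\F f^2)^{1/2}$. Then $\Ent f^2=\sum_F\mu(F)\Ent_Ff^2+\Ent g^2$. Since $\mu(g^2)=\mu(f^2)$ and $\mu(g)\ge|\mu(f)|$, we have $\Var g\le\Var f$. Now apply~\eqref{eq:entvar} to~$g$, viewed as a function on~$\F$.
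\end{proof}

\subsection{Type $A$}

For $N\ge1$, let $\A_N$ be the flip graph on the triangulations of a convex polygon with vertices $0,1,\dots,N$. It is a single point for $N\le2$, and it is the graph of the associahedron of type~$A_{N-2}$ for $N\ge3$. Its cardinality is the Catalan number $c_N=\frac1N\binom{2N-2}{N-1}$, and
\begin{equation}\label{eq:catalan}
 c_N\asymp4^NN^{-3/2},\qquad c_{N+1}\le4c_N,\qquad\sum_{N\ge1}4^{-N}c_N=\tfrac12.
\end{equation}
All our estimates are expressed through the nondecreasing functions
\[
 \Pi(N):=\max\{1,P(\A_1),\dots,P(\A_N)\}
 \qquad\text{and}\qquad
 K(N):=\max_{1\le m\le N}\frac{\Pi(m)}{\sqrt m}.
\]

An \emph{edge} of a triangulation is one of its diagonals or a side of the polygon. The part of the polygon \emph{beneath} an edge $(a,b)$, with $a<b$, is the polygon with vertices $a,\dots,b$. The triangulations that contain a given set of edges form a face, whose graph is a product of graphs~$\A_m$. In particular, \eqref{eq:catalan} gives
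\begin{equation}\label{eq:edge}
 \mu\bigl((a,b)\in T\bigr)=\frac{c_{b-a}\,c_{N-(b-a)+1}}{c_N}\lesssim\bigl(N-(b-a)+1\bigr)^{-3/2}
 \quad\text{if }b-a\ge\frac N2.
\end{equation}

For $N\ge2$, the \emph{apex} $\ap(T)$ of $T\in\A_N$ is the third vertex of the triangle on the side~$(0,N)$. It equals~$k$ with probability
\[
 p_N(k):=\frac{c_kc_{N-k}}{c_N}\asymp\min(k,N-k)^{-3/2}.
\]
Hence
\begin{equation}\label{eq:tail}
 \mu\bigl(x\le\ap(T)\le N-y\bigr)\lesssim x^{-1/2}+y^{-1/2}\qquad\text{for }x,y\ge1.
\end{equation}

\begin{lem}\label{lem:central}
For $N\ge3$, there is a partition~$\C$ of~$\A_N$ into faces of measure $\gtrsim N^{-3}$, each a product of graphs~$\A_m$ with $m\le2N/3$. Consequently,
\[
 \Lambda(\A_N)\lesssim\Pi(N)\log^2N.
\]
\end{lem}

\begin{proof}
Take the polygon to be regular, and fix a point that is very close to its centre and lies on no diagonal. Group the triangulations by the triangle containing this point. Each part is $\A_a\times\A_b\times\A_c$, where $a+b+c=N+1$ and $a,b,c\le(N+1)/2\le2N/3$. The bound on its measure follows from~\eqref{eq:catalan}. By Lemma~\ref{lem:partition}(ii),
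\[
 \Lambda(\A_N)\le\max_{m\le2N/3}\Lambda(\A_m)+O\bigl(\Pi(N)\log N\bigr),
\]
and we iterate this $O(\log N)$ times.
\end{proof}

\subsection{Types $B$ and $D$}\label{sub:BD}

We use the models of~\cite[\S3.5]{FZ}. Label the vertices of a regular $2N$-gon by the integers modulo~$2N$. The diameter~$\delta_i$ joins $i$ and~$i+N$, so it depends only on $i$ modulo~$N$. A \emph{chord} is a centrally symmetric pair of diagonals that are not diameters. We name a chord by either of its two diagonals.

Let $\B_N$ be the flip graph on the centrally symmetric triangulations. It is the graph of the generalized associahedron of type~$B_{N-1}$ or~$C_{N-1}$. Each of its elements contains exactly one diameter. Those containing~$\delta_i$ form a face~$\B^i$, which we identify with~$\A_N$ by means of the polygon $i,\dots,i+N$. Let $\B^{i,k}\subseteq\B^i$ consist of the elements with apex~$k$, that is, with the triangle $\{i,i+k,i+N\}$. Flipping the diameter is a bijection
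\begin{equation}\label{eq:diamflip}
 \B^{i,k}\longrightarrow\B^{i+k,N-k}.
\end{equation}

In type~$D_N$, with $N\ge4$, every diameter comes in two colours. Two diameters are compatible if they have the same colour or the same endpoints. All other pairs are compatible if they do not cross. The clusters are the maximal compatible sets, and we denote their flip graph by~$\D_N$. There are two kinds of clusters.

A cluster of the first kind contains one diameter in both colours and no other diameter. We identify these clusters with the vertices of~$\B_N$. The flip of a chord in~$\B_N$ is then an edge of~$\D_N$. The flip~\eqref{eq:diamflip} becomes a path of length two, through the cluster that has $\delta_i$ and~$\delta_{i+k}$ in the first colour. These edges and paths are pairwise edge-disjoint.

A cluster of the second kind is \emph{monochrome}: it has at least two diameters, all of one colour. Consecutive endpoints of these diameters are joined by a chord or a side. Given a monochrome cluster, let $i$ be the largest integer $\le0$ and $i+k$ the smallest integer $\ge1$ that are endpoints of its diameters. Then $1\le k\le N-1$. The clusters with given $i$, $k$ and colour~$\epsilon$ form a face
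\[
 \D^{i,k,\epsilon}\cong\A_k\times\A_{N-k+1}.
\]
The first factor triangulates the polygon $i,\dots,i+k$. The second factor triangulates the polygon whose vertices are $i+k,\dots,i+N$ and the centre.

\begin{lem}\label{lem:Dfaces}
The faces $\B^i$ and $\D^{i,k,\epsilon}$ partition~$\D_N$, and each has measure $\gtrsim N^{-3}$. Moreover $|\D_N|=(3N-2)c_N\le3|\B_N|$.

The clusters of~$\D^{i,k,\epsilon}$ with exactly two diameters make up at least a quarter of this face. Flipping~$\delta_{i+k}$ maps them bijectively onto~$\B^{i,k}$.
\end{lem}

\begin{proof}
There are $k$ possible values of~$i$ for each~$k$, and
\[
 \sum_{k=1}^{N}kc_kc_{N+1-k}=\tfrac12(N+1)c_{N+1}=(2N-1)c_N.
\]
Removing the term $k=N$, we find $(N-1)c_N$ monochrome clusters of each colour. Since $|\B_N|=Nc_N$, this gives~$|\D_N|$. The clusters of~$\D^{i,k,\epsilon}$ with two diameters are those that contain $(i+k,i+N)$, and there are $c_kc_{N-k}$ of them. In such a cluster, the flip of~$\delta_{i+k}$ introduces the second colour of~$\delta_i$. The two lower bounds follow from~\eqref{eq:catalan}.
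\end{proof}

\begin{expl}
The graph~$\D_4$ has $50$ vertices. The four pentagons~$\B^i$ contain $20$ of them. In each colour, the faces~$\D^{i,k,\epsilon}$ are one pentagon for $k=1$, two edges for $k=2$, and three edges for $k=3$.
\end{expl}

\section{The apex of a triangulation}\label{se:apex}

Throughout this section we work on~$\A_N$ with $N\ge32$, and we set
\[
 M:=\{k\in\Z\mid N/4\le k\le3N/4\}.
\]
Our aim is the following inequality. We prove it in~\S\ref{sub:apexproof}, after three lemmas.

\begin{thm}\label{thm:apex}
Let $f$ be a function on~$\A_N$, and let $f_k$ be its mean over the triangulations with apex~$k$. Then
\[
 \sum_{k\in M}p_N(k)\bigl(f_k-\mu(f)\bigr)^2\lesssim K(N)(\log N)^3\,\E(f).
\]
\end{thm}

\begin{rem}
The left side is at most $\Var f$, so the inequality is immediate with the constant~$\Pi(N)$. The theorem essentially replaces $\Pi(N)$ by~$\Pi(N)/\sqrt N$.
\end{rem}

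\subsection{A nested family of partitions}

Let $J$ be the largest integer with $2^J\le N/32$. For $0\le j\le J$ and $L=2^j$, let $\I_j$ be the set of dyadic intervals $I=\{tL,\dots,(t+1)L-1\}$ that meet~$M$. For such an interval, put
\[
 x_I:=(t-1)L\qquad\text{and}\qquad y_I:=(t+2)L.
\]
Then $6L\le x_I$ and $y_I\le N-6L$. Every $k\in I$ is at a distance between $L$ and~$2L$ from each of $x_I$ and~$y_I$. If $j<J$, we write~$\widehat I$ for the interval of~$\I_{j+1}$ that contains~$I$.

We call $(a,a')$ a \emph{left edge for~$I$} if $a\le L$ and $x_I\le a'\le y_I$. We call $(b',b)$ a \emph{right edge for~$I$} if $x_I\le b'\le y_I$ and $b\ge N-L$. In any triangulation the left edges are nested, and so are the right edges. Since edges do not cross, we also have $a'\le b'$.

Let $G_I$ be the set of triangulations with at least one left edge and one right edge for~$I$. If $\ap(T)=k\in I$, then $T\in G_I$, because of the edges $(0,k)$ and~$(k,N)$.

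For $T\in G_I$, let $(a,a')$ and $(b',b)$ be its \emph{shortest} left and right edges. Let $F_I(T)$ be the set of triangulations that contain these two edges and agree with~$T$ beneath them. Its elements are obtained by retriangulating the polygon with vertices
\begin{equation}\label{eq:outer}
 0,\dots,a,\quad a',\dots,b',\quad b,\dots,N.
\end{equation}
Thus $F_I(T)\cong\A_m$, where $m=a+(b'-a')+(N-b)+2\le7L$.

\begin{lem}\label{lem:nested}
Let $I\in\I_j$.
\begin{enumerate}
\item[(i)] The faces $F_I(T)$ partition~$G_I$.
\item[(ii)] If $j<J$ and $T\in G_I$, then $T\in G_{\widehat I}$ and $F_I(T)\subseteq F_{\widehat I}(T)$.
\item[(iii)] A triangulation lies in at most four of the sets $G_{I'}$ with $I'\in\I_j$.
\end{enumerate}
\end{lem}

\begin{proof}
A left edge shorter than $(a,a')$ would lie beneath it, where all elements of $F_I(T)$ agree. The same holds on the right. So all these elements have the same shortest left and right edges, which proves~(i).

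Left and right edges for~$I$ are also left and right edges for~$\widehat I$. The shortest ones for~$\widehat I$ therefore lie beneath those for~$I$, or coincide with them. This gives~(ii).

Suppose that $T\in G_{I'}\cap G_{I''}$. A left edge for~$I'$ does not cross a right edge for~$I''$, so $x_{I'}\le y_{I''}$. Likewise $x_{I''}\le y_{I'}$. The indices~$t$ of the two intervals thus differ by at most~$3$, and (iii) follows.
\end{proof}

Complete the partition of~$G_I$ by singletons to a partition of~$\A_N$, and let $E_I$ be the corresponding conditional expectation. It is an orthogonal projection in~$L^2(\mu)$. By Lemma~\ref{lem:nested}(ii), we have $E_{\widehat I}E_I=E_{\widehat I}$.

\begin{lem}\label{lem:local}
For $L=2^j$ with $0\le j\le J$, and for every~$f$,
\[
 \sum_{I\in\I_j}\|f-E_If\|^2\lesssim K(N)\sqrt L\;\E(f).
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem:partition}(i) gives $\|f-E_If\|^2\le\Pi(7L)\,\mu(1_{G_I}|\nabla f|^2)$. Since $7L\le N$, we have $\Pi(7L)\le K(N)\sqrt{7L}$. Now sum over~$I$ and use Lemma~\ref{lem:nested}(iii).
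\end{proof}

\subsection{Spreading out a function of the apex}

After retriangulating~\eqref{eq:outer}, the apex is unlikely to remain in the middle one of the three arcs. The next lemma quantifies this.

\begin{lem}\label{lem:spread}
Let $I\in\I_j$ and $L=2^j$. Let $h$ be a function of the apex that vanishes unless the apex is in $I\cap M$. Then
\[
 \|E_Ih\|^2\lesssim\frac{\log N}{\sqrt L}\,\|h\|^2.
\]
\end{lem}

\begin{proof}
Put $\theta:=E_I1_{\{\ap\in I\}}$. The Cauchy--Schwarz inequality gives $(E_Ih)^2\le\theta\,E_I(h^2)$, and hence $\|E_Ih\|^2\le\mu(\theta h^2)$. It is therefore enough to show that
\begin{equation}\label{eq:theta}
 \mu(\theta\mid\ap=k)\lesssim L^{-1/2}\log N\qquad\text{for }k\in I\cap M.
\end{equation}

Let $T\in G_I$, and relabel the vertices~\eqref{eq:outer} as $0,\dots,m$. Those in~$I$ lie between $a'$ and~$b'$, so their new labels lie between $a+1$ and $m-(N-b+1)$. By~\eqref{eq:tail},
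\[
 \theta(T)\lesssim(a+1)^{-1/2}+(N-b+1)^{-1/2}.
\]
We bound the conditional mean of the first term. The second term is treated in the same way, with the polygon reflected.

Condition on $\ap(T)=k$. The triangulation beneath $(0,k)$ is then uniform in~$\A_k$, and it contains all left edges of~$T$. Put $R:=k-x_I$, so that $L\le R\le2L$. The possible left edges are $(a,k-s)$ with $0\le a\le L$ and $0\le s\le R$. Since $k\ge8L$, their length is at least~$k/2$. By~\eqref{eq:edge}, the edge $(a,k-s)$ is present with probability $\lesssim(a+s+1)^{-3/2}$.

Given that this edge is present, the triangulation beneath it is uniform. Let $\{a,z,k-s\}$ be its triangle on $(a,k-s)$. If $z\le L$, then $(z,k-s)$ is a shorter left edge. If $z\ge x_I$, then $(a,z)$ is a shorter left edge. So $(a,k-s)$ can be the shortest left edge only if
\[
 z-a\ge L-a+1\qquad\text{and}\qquad(k-s)-z\ge R-s+1.
\]
Applying~\eqref{eq:tail} once more, we bound the conditional mean of $(a+1)^{-1/2}$ by a constant times
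\[
 \sum_{a=0}^L\sum_{s=0}^R\frac1{(a+1)^{1/2}(a+s+1)^{3/2}}
 \left(\frac1{(L-a+1)^{1/2}}+\frac1{(R-s+1)^{1/2}}\right).
\]
For the first term in parentheses, we sum over~$s$ first. For the second, we sum over~$a$ first. The two sums needed are
\[
 \sum_{s\ge0}\frac1{(a+s+1)^{3/2}}\lesssim\frac1{(a+1)^{1/2}}
 \quad\text{and}\quad
 \sum_{a\ge0}\frac1{(a+1)^{1/2}(a+s+1)^{3/2}}\lesssim\frac1{s+1}.
\]
What remains is $\sigma(L)+\sigma(R)$, where
\[
 \sigma(r):=\sum_{i=0}^r\frac1{(i+1)(r-i+1)^{1/2}}\lesssim\frac{\log(r+2)}{\sqrt r},
\]
as one sees by splitting the sum at~$r/2$. This proves~\eqref{eq:theta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:apex}}\label{sub:apexproof}

We may assume that $\mu(f)=0$. Define $h(T):=f_k$ if $\ap(T)=k\in M$, and $h(T):=0$ otherwise. The sum to be bounded equals $\|h\|^2=\sprod fh$. For each interval~$I$, put
\[
 h_I:=h\,1_{\{\ap\in I\}}\qquad\text{and}\qquad u_I:=E_Ih_I.
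\]
At each level $\sum_{I\in\I_j}\|h_I\|^2=\|h\|^2$, so Lemma~\ref{lem:spread} gives
\begin{equation}\label{eq:u}
 \sum_{I\in\I_j}\|u_I\|^2\lesssim2^{-j/2}(\log N)\,\|h\|^2.
\end{equation}

For $I\in\I_0$, we have $\sprod f{h_I}=\sprod{f-E_If}{h_I}+\sprod f{u_I}$. For $I\in\I_j$ with $j<J$, the relation $E_{\widehat I}E_I=E_{\widehat I}$ gives
\[
 \sprod f{u_I}=\sprod{f-E_{\widehat I}f}{u_I}+\sprod f{E_{\widehat I}h_I}.
\]
Summing $E_{\widehat I}h_I$ over the one or two intervals~$I$ with a given~$\widehat I$ yields~$u_{\widehat I}$. Hence
\[
 \sprod fh=\sum_{I\in\I_0}\sprod{f-E_If}{h_I}
 +\sum_{j=0}^{J-1}\sum_{I\in\I_j}\sprod{f-E_{\widehat I}f}{u_I}
 +\sum_{I\in\I_J}\sprod f{u_I}.
\]

We apply the Cauchy--Schwarz inequality to each of these $J+2$ sums over~$I$. For all but the last, we use Lemma~\ref{lem:local}. For the last, we use that $|\I_J|\lesssim1$ and
\[
 \|f\|^2\le\Pi(N)\,\E(f)\lesssim K(N)\,2^{J/2}\,\E(f).
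\]
The powers of~$2$ cancel those in~\eqref{eq:u}, so each sum is
\[
 \lesssim\bigl(K(N)(\log N)\,\E(f)\bigr)^{1/2}\|h\|.
\]
Since $J+2\lesssim\log N$, we obtain $\|h\|\lesssim\bigl(K(N)(\log N)^3\E(f)\bigr)^{1/2}$, as required.\qed

\section{Comparing generalized associahedra}\label{se:compare}

\subsection{Statement of the results}

The quantity carried over from type~$A$ is
\[
 \kappa(n):=\max_{1\le m\le n}\frac{\trel(A_m)}{m^{3/2}}.
\]
The next two theorems are proved in \S\ref{sub:upper} and~\S\ref{sub:lower}, respectively.

\begin{thm}\label{thm:main}
Every Weyl group~$W$ of rank $n\ge2$ satisfies
\[
 \trel(W)\lesssim\kappa(n)\,n^{3/2}\log^3n
 \qquad\text{and}\qquad
 \tmix(W)\lesssim\kappa(n)\,n^{3/2}\log^5n.
\]
\end{thm}

\begin{thm}\label{thm:exponent}
The six numbers
\[
 \alpha_X:=\limsup_{n\to\infty}\frac{\log\trel(X_n)}{\log n},\qquad
 \beta_X:=\limsup_{n\to\infty}\frac{\log\tmix(X_n)}{\log n},
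\]
where $X\in\{A,B,D\}$, are all equal.
\end{thm}

The bound~\eqref{eq:AFST} of~\cite{AFST} gives $\kappa(n)\le n^{1/2}(\log n)^{O(1)}$. Inserting this into Theorem~\ref{thm:main}, we obtain the following.

\begin{cor}\label{cor:quadratic}
Uniformly over Weyl groups~$W$ of rank~$n$, we have $\tmix(W)\le n^2(\log n)^{O(1)}$ as $n\to\infty$.
\end{cor}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:upper}

We pass from type~$A$ to type~$B$, and then from type~$B$ to type~$D$.

\begin{prop}\label{prop:B}
We have $P(\B_N)\lesssim K(N)\sqrt N\log^3N$.
\end{prop}

\begin{proof}
We may assume $N\ge32$. Let $f$ be a function on~$\B_N$. Write $\varphi_i$ for its mean on~$\B^i$ and $\varphi_{i,k}$ for its mean on~$\B^{i,k}$. By Lemma~\ref{lem:partition}(i),
\[
 \Var f\le\Pi(N)\,\E(f)+\Var\varphi,
\]
where the last variance is taken for the uniform measure on~$\Z/N\Z$.

The set~$M$ is an interval with at least $N/2-1$ elements. The sum over~$M$ of a nontrivial character of~$\Z/N\Z$ has modulus at most $1/\sin(\pi/N)\le N/3$. Expanding~$\varphi$ in characters, and then using $p_N(k)\asymp N^{-3/2}$ on~$M$, we get
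\[
 \Var\varphi\lesssim\frac1{N^2}\sum_i\sum_{k\in M}(\varphi_i-\varphi_{i+k})^2
 \lesssim\sqrt N\cdot\frac1N\sum_i\sum_{k\in M}p_N(k)(\varphi_i-\varphi_{i+k})^2.
\]
Now write
\[
 \varphi_i-\varphi_{i+k}=(\varphi_i-\varphi_{i,k})+(\varphi_{i,k}-\varphi_{i+k,N-k})+(\varphi_{i+k,N-k}-\varphi_{i+k}).
\]
Theorem~\ref{thm:apex}, applied on each face~$\B^i$, gives
\[
 \frac1N\sum_i\sum_{k\in M}p_N(k)(\varphi_i-\varphi_{i,k})^2\lesssim K(N)(\log N)^3\,\E(f).
\]
The third difference gives the same sum, because $M$ and~$p_N$ are invariant under $k\mapsto N-k$. By~\eqref{eq:diamflip}, the square of the second difference is at most the mean of~$|\nabla f|^2$ on~$\B^{i,k}$. Its weighted sum is therefore at most~$\E(f)$. Since $\Pi(N)\le K(N)\sqrt N$, the claim follows.
\end{proof}

\begin{prop}\label{prop:D}
We have $P(\D_N)\lesssim\Pi(N)+P(\B_N)$.
\end{prop}

\begin{proof}
Let $f$ be a function on~$\D_N$. After subtracting a constant, we may assume that its mean on the subset~$\B_N$ is zero. The edge-disjoint paths of~\S\ref{sub:BD} show that
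\begin{equation}\label{eq:BinD}
 \sum_{\B_N}f^2\lesssim P(\B_N)\sum_{\D_N}|\nabla f|^2.
\end{equation}

Let $F=\D^{i,k,\epsilon}$, let $\gamma$ be the mean of~$f$ on~$F$, and let $F'\subseteq F$ be the set of clusters with two diameters. By Lemma~\ref{lem:Dfaces},
\[
 |F|\,\gamma^2\le4|F'|\,\gamma^2\le8\sum_F(f-\gamma)^2+8\sum_{F'}f^2
\]
and
\[
 \sum_{F'}f^2\le2\sum_{F'}|\nabla f|^2+2\sum_{\B^{i,k}}f^2.
\]
As $P(F)\le\Pi(N)$, it follows that
\[
 \sum_Ff^2=\sum_F(f-\gamma)^2+|F|\,\gamma^2\lesssim\Pi(N)\sum_F|\nabla f|^2+\sum_{\B^{i,k}}f^2.
\]
Each set~$\B^{i,k}$ occurs at most once for each colour. Summing over the faces~$F$ and adding~\eqref{eq:BinD}, we find $\Var f\le\mu(f^2)\lesssim\bigl(\Pi(N)+P(\B_N)\bigr)\E(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be one of $\A_N$, $\B_N$ and~$\D_N$. The two propositions give
\[
 P(G)\lesssim K(N)\sqrt N\log^3N.
\]
The partitions of $\B_N$ and~$\D_N$ in~\S\ref{sub:BD} consist of faces of measure $\gtrsim N^{-3}$, each a product of graphs~$\A_m$ with $m\le N$. Lemmas~\ref{lem:partition}(ii) and~\ref{lem:central} therefore give
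\[
 \Lambda(G)\lesssim K(N)\sqrt N\log^4N.
\]

The graph of the generalized associahedron of~$W$ is the Cartesian product of the graphs of its irreducible components. Apart from finitely many isomorphism types, each factor is one of the graphs above, with $N\le n+2$. So the two bounds hold for the whole graph with $N=n+2$. This graph is $n$-regular and has $e^{O(n)}$ vertices. Finally, $K(n+2)\lesssim\kappa(n)$, because $\trel(A_m)=4mP(\A_{m+2})$. The theorem now follows from~\eqref{eq:times}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exponent}}\label{sub:lower}

For the converse, we regard $\A_{N-1}$ as the set of triangulations of the polygon with vertex set $\Z/N\Z=\{0,\dots,N-1\}$. We define a map $\rho\colon\D_N\to\A_{N-1}$ and pull functions back along it.

For $T\in\B^{i,k}$, let $\rho(T)$ be obtained by gluing the triangulations beneath $(i,i+k)$ and $(i+k,i+N)$ along these two edges. For a monochrome cluster~$T$, let $Y(T)\subseteq\Z/N\Z$ be the set of positions of its diameters. Reduced modulo~$N$, the chords of~$T$ triangulate the complement of the polygon with vertex set~$Y(T)$. This polygon is a single edge if $|Y(T)|=2$. We obtain $\rho(T)$ by joining its smallest vertex to all its other vertices.

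\begin{prop}\label{prop:AB}
We have $P(\A_{N-1})\le P(\B_N)$ for $N\ge4$.
\end{prop}

\begin{proof}
An element $T\in\B^{i,k}$ is determined by~$\rho(T)$ and the oriented edge from $i$ to~$i+k$, and every oriented edge of every triangulation arises in this way. So all fibres of~$\rho$ on~$\B_N$ have $2(2N-3)$ elements, and $\rho$ preserves the uniform measure.

Flipping the diameter of~$T$, or one of the chords $(i,i+k)$ and $(i+k,i+N)$, leaves $\rho(T)$ unchanged. The other flips of~$T$ induce distinct flips of~$\rho(T)$. Hence $\Var(f\circ\rho)=\Var f$ and $\E(f\circ\rho)\le\E(f)$ on~$\B_N$.
\end{proof}

On~$\D_N$, the fibres of~$\rho$ have different sizes, and one flip may change the image by many flips. Both effects are controlled by vertex degrees.

\begin{lem}\label{lem:weak}
There is a sequence~$\eta_N$, tending to zero faster than any power of~$N$, such that every function~$f$ on~$\A_{N-1}$ satisfies
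\[
 \Var f\lesssim P(\D_N)\Bigl((\log N)^{12}\,\E(f)+\eta_N\|f\|_\infty^2\Bigr).
\]
\end{lem}

\begin{proof}
The subset~$\B_N$ has measure at least~$1/3$ in~$\D_N$, and $\rho$ is measure preserving on it. Hence $\Var f\le3\Var(f\circ\rho)\le3P(\D_N)\,\E(f\circ\rho)$. It remains to bound $\E(f\circ\rho)$.

Call an edge of~$\D_N$ \emph{special} if it joins monochrome clusters $T$ and~$T'$ with $Y(T')=Y(T)\setminus\{z\}$ for some~$z$. We call $T$ its \emph{upper end}. At any cluster, the remaining edges either leave its image unchanged or induce distinct flips of its image.

Say that $S\in\A_{N-1}$ is \emph{linked} to a monochrome cluster~$T$ if the following two conditions hold:
\begin{enumerate}
\item[(i)] $S$ contains all chords of~$T$, reduced modulo~$N$;
\item[(ii)] every triangle of~$S$ inside the polygon~$Y(T)$ contains one of the two smallest vertices of~$Y(T)$.
\end{enumerate}
In particular, $\rho(T)$ is linked to~$T$.

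Consider a special edge as above. If $z\ne\min Y(T)$, then $\rho(T)$ and~$\rho(T')$ differ by at most one flip. If $z=\min Y(T)$, then they triangulate~$Y(T)$ by the fans at its smallest and its second smallest vertex. These fans are joined by $|Y(T)|-3$ flips, through triangulations linked to~$T$. In both cases,
\begin{equation}\label{eq:special}
 \bigl(f(\rho(T))-f(\rho(T'))\bigr)^2\le|Y(T)|\sum_{S\text{ linked to }T}|\nabla f|^2(S).
\end{equation}

A triangulation~$S$ of maximum degree at most~$d$ is linked to $\lesssim Nd^4$ clusters. Indeed, $T$ is determined by~$S$, its colour and~$Y(T)$. The set~$Y(T)$ is determined by the edge joining its two smallest vertices, together with an interval in the list of triangles of~$S$ at each of these vertices. In particular, every fibre of~$\rho$ has $\lesssim N^5$ elements.

Let $d:=\lceil\log^2N\rceil$. Call~$T$ \emph{good} if $\rho(T)$ has maximum degree at most~$d$. If $T$ is good and monochrome, then $|Y(T)|\le d+1$. So $T$ is the upper end of at most $d+1$ special edges, and the triangulations linked to~$T$ have maximum degree at most~$2d$. By~\eqref{eq:special} and the preceding count, the special edges with a good upper end and the other edges with a good end contribute
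\[
 \lesssim\frac{Nd^6}{|\D_N|}\sum_S|\nabla f|^2(S)\lesssim d^6\,\E(f)
\]
to $\E(f\circ\rho)$. All remaining edges have an end that is not good. They contribute $\lesssim N\mu(\text{not good})\,\|f\|_\infty^2$.

By~\eqref{eq:catalan}, the number of elements of~$\A_{N-1}$ with exactly $t$ triangles at a given vertex is
\[
 \sum_{m_1+\dots+m_t=N-2}c_{m_1}\cdots c_{m_t}\le4^{N-2}\,2^{-t}.
\]
So the triangulations of maximum degree greater than~$d$ have measure $\lesssim N^{5/2}2^{-d}$. The bound on the fibres gives $\mu(\text{not good})\lesssim N^72^{-d}$, and we may take $\eta_N=N^82^{-d}$.
\end{proof}

\begin{prop}\label{prop:AD}
If $P(\D_N)=O(N^\gamma)$ for some $\gamma\ge0$, then $\Pi(N)\le N^{\gamma+o(1)}$.
\end{prop}

\begin{proof}
Let $f$ be a function on~$\A_N$ with $\mu(f)=0$ and $\|f\|=1$. Let $g$ be its truncation to the range $[-N^{10},N^{10}]$. Then $\E(g)\le\E(f)$ and $\mu(|f-g|)\le N^{-10}$. The faces of the partition~$\C$ of Lemma~\ref{lem:central} have measure $\gtrsim N^{-3}$, so $\|E_\C(f-g)\|_\infty\lesssim N^{-7}$. Lemma~\ref{lem:weak}, applied to~$g$, gives for large~$N$
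\[
 \Var(E_\C f)\le2\Var g+2\|E_\C(f-g)\|^2\le N^{\gamma+o(1)}\E(f)+N^{-2}.
\]
By Lemma~\ref{lem:partition}(i), we have $1\le\Pi(\lfloor2N/3\rfloor)\,\E(f)+\Var(E_\C f)$. Therefore
\[
 P(\A_N)\le(1-N^{-2})^{-1}\Bigl(\Pi(\lfloor2N/3\rfloor)+N^{\gamma+o(1)}\Bigr).
\]
We iterate this $O(\log N)$ times. The product of the prefactors is at most $\prod_{m\ge2}(1-m^{-2})^{-1}=2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
By~\eqref{eq:times}, we have $\alpha_X\le\beta_X$ in each type. Lemma~\ref{lem:central} and~\eqref{eq:times} give $\beta_A\le\max(\alpha_A,1)$. Since $3/2\le\beta_A<\infty$ by~\cite{MRS}, we conclude that $\alpha_A=\beta_A\ge3/2$.

It follows that $\kappa(n)\le n^{\alpha_A-3/2+o(1)}$. Theorem~\ref{thm:main} then gives $\beta_B\le\alpha_A$ and $\beta_D\le\alpha_A$. Conversely, Proposition~\ref{prop:AB} gives $\alpha_A\le\alpha_B$. Proposition~\ref{prop:AD} gives $\alpha_A\le\max(\alpha_D,1)$, and hence $\alpha_A\le\alpha_D$.
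\end{proof}

\section{Further remarks}\label{se:remarks}

\subsection{The role of the type $A$ bound}

Theorem~\ref{thm:main} uses only the values of $\trel(A_m)$, and no feature of the method by which they are bounded. For instance, the earlier bound of~\cite{EF} already yields $\tmix(D_n)=O(n^3\log^8n)$. By Theorem~\ref{thm:exponent}, the common exponent may be studied in whichever of the three families is most convenient. We have made no attempt to optimize the logarithmic factors.

\subsection{Other finite Coxeter groups}

Theorem~\ref{thm:main} remains true, with the same proof, if we allow components of types $H_3$ and~$H_4$, and components~$I_2(m)$ with $m$ bounded. Some bound on~$m$ is necessary. The flip graph of~$I_2(m)$ is a cycle of length $m+2$, so its relaxation time has order~$m^2$ although the rank is~$2$.

\end{document}
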